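# Bosonization Rules for Electron-Hole Systems with Error Bounds in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error made when the pair bilinears of a pumped electron-hole system are treated as bosons. The system is the continuum two-band model with the unscreened Coulomb interaction at full strength and a weak coupling $g$ to optical phonons. For a pump of small amplitude $\lambda$, the bounds hold at all times and do not depend on the volume. When the pump couples to bound excitons, the relative error of the polarization is at most $C(\lambda+g)^2(1+t)^2$. For $g$ of order $\lambda$ we prove that the leading correction is the one predicted formally by dynamics-controlled truncation, even when the thermodynamic limit is taken first. We also find the exact leading deviation from the bosonic coherent state, and show that the semiconductor Bloch equations miss part of the correction for every nonzero pump. A bound on the optical conductivity follows.

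## I. Bilinear Pair-Boson Correspondence

Setlur [1] replaced the bilinears of a pumped two-band system by sea-bosons and obtained Bloch-type equations. Like the older boson mapping of Usui [2], the replacement came without an error estimate. The algebra of the composite pairs is known exactly [3], so what is needed is control of the state on which it acts. A pump of amplitude $\lambda$ creates about $\lambda^2V$ pairs in a volume $V$, and a truncated expansion of the wave function in $\lambda$ is useless when $V$ is large. We therefore estimate everything per unit volume.

Let $c(x)$ and $d(x)$ be electron and hole fields on a cubic torus of side $L$, with $V=L^3$. Inner products are antilinear in the first entry, and $\|\cdot\|$ is the $L^2$, Fock or operator norm. We write $\hat f(k)=\int fe^{-ik\cdot r}dr$, $f_x(y)=f(x-y)$ and $c(f)=\int\bar fc$, so that $\|c(f)\|=\|f\|$. The pair operators $B(f)=\iint\bar f(x-y)\,d(y)c(x)$ obey

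$$[B(f),B^\dagger(f')]=V\langle f,f'\rangle-\sum_k\overline{\hat f(k)}\hat f'(k)\,(c_k^\dagger c_k+d_{-k}^\dagger d_{-k}).\tag{1}$$

Let $\Psi$ be a normalized translation-invariant state with $N_e=N_h$. Put $n=\langle N_e\rangle/V$ and $P(x-y)=\langle d(y)c(x)\rangle$. Then $\|c(x)\Psi\|=\sqrt n$ and $\|c(f)\Psi\|\le\|f\|_1\sqrt n$, and likewise for holes.

The coherent state $e^{\lambda B^\dagger(p)}|0\rangle$ with pair amplitude $p$ is annihilated by

$$A(x)=c(x)-\lambda d^\dagger(p_x),\qquad D(y)=d(y)+\lambda\int p(x-y)c^\dagger(x)\,dx.\tag{2}$$

Our correspondence is the operator identity

$$d(y)c(x)=\lambda p(x-y)+d(y)A(x)-\lambda d^\dagger(p_x)d(y).\tag{3}$$

Its first term is the bosonic value. The remainder is controlled by $n$ and by

$$Y=n-2\lambda\,\mathrm{Re}\langle p,P\rangle+\lambda^2\|p\|^2=(n-\|P\|^2)+\|P-\lambda p\|^2.\tag{4}$$

Indeed $\|A(x)\Psi\|^2=Y-\lambda^2\|d(p_x)\Psi\|^2$, and similarly for $D$. By the Schwarz inequality, the occupations $n_e(k)$ and $n_h(-k)$ are at least $|\hat P(k)|^2$. Hence

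$$\|A(x)\Psi\|^2,\quad\|D(y)\Psi\|^2,\quad\|P-\lambda p\|^2,\quad\frac1V\sum_k\big|n_{e,h}(\pm k)-|\hat P(k)|^2\big|\ \le\ Y.\tag{5}$$

### The Hamiltonian

In units $\hbar=e^2/\epsilon=1$, with $\rho=c^\dagger c-d^\dagger d$, we take

$$H(t)=H_0+\lambda\big(F(t)B^\dagger(\mu)+\mathrm{h.c.}\big),$$

$$H_0=K+\tfrac12\iint v_L(x-y):\!\rho(x)\rho(y)\!:+\,\Omega N_{ph}+\int\Phi\rho.\tag{6}$$

Here $K$ is the kinetic energy with arbitrary masses $m_e,m_h>0$, plus $E_gN_e$ with $E_g\ge0$. The potential $v_L=V^{-1}\sum_{q\ne0}4\pi q^{-2}e^{iq\cdot r}$ is the periodic version of $v=1/|r|$.

The phonon field $b(z)$ has frequency $\Omega>0$, and $\Phi=g\,m_L*(b+b^\dagger)$ with $m_L=V^{-1}\sum_{q\neq0}M(q)e^{iq\cdot r}$. The Fröhlich form factor is $M(q)=\theta(q)/|q|$, where the cutoff $\theta\in C_c^\infty$ is real and even. We write $m$ for the inverse Fourier transform of $M$ on $\mathbb R^3$.

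Let $h=-\Delta/2m_r+E_g-v$ be the exciton Hamiltonian on $\mathbb R^3$, with reduced mass $m_r$. With $\langle r\rangle=(1+r^2)^{1/2}$, let $\mathcal S$ consist of the $f$ such that $\langle r\rangle^jh^lf\in L^2$ for all $j,l\ge 0$. This class is dense and contains all bound states. We assume that $\mu\in\mathcal S$ and that $F\in C^1[0,\infty)$ has compact support. The bosonic equation of motion is

$$i\partial_tp=hp+F\mu,\qquad p(0)=0.\tag{7}$$

We use the norm $\|f\|_*=\|f\|_{H^2}+\|\langle r\rangle^3f\|$, which also controls $\|\langle r\rangle f\|_1$ and $\|f\|_\infty$. For $f\in\mathcal S$ and $f_t=e^{-ith}f$, the form bound on $v$ gives

$$\big|\partial_t\|\langle r\rangle^jf_t\|\big|\le C\|\langle r\rangle^{j-1}\nabla f_t\|\le C\|\langle r\rangle^{j-1}hf_t\|+C\|\langle r\rangle^{j-1}f_t\|.$$

Induction on $j$, as in [4], shows that $\mathcal S$ is invariant and that $\|f_t\|_*\le C_f(1+|t|)^3$. The norm $\|p(t)\|_{H^2}$ is bounded in time.

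Functions on $\mathbb R^3$ are placed on the torus, under the same name, by multiplying them by $\zeta(r/L)$. Here $\zeta$ is smooth, equals 1 for $|r|\le1/8$ and vanishes for $|r|\ge1/4$. By scaling, $|v_L-v|\le C/L$ on the support. The cutoff therefore intertwines $h$ with its periodic version $h_L$ up to an $L^2$ error $C\|f\|_{H^1}/L$.

Let $\Psi(t)$ evolve under $H(t)$ from the vacuum. At finite $L$ the pump is bounded and its Dyson series converges in the graph norm of $H_0$, with all moments of $N_e$. This justifies the differentiations below. The state is translation invariant and has $N_e=N_h$.

**Theorem 1.** *There are $\lambda_0,g_0,C>0$, depending only on $m_e,m_h,E_g,\Omega,\theta,F,\mu$, with the following property. Let $0<\lambda\le\lambda_0$, $0\le g\le g_0$ and $L\ge\lambda^{-3}$. Put $\varepsilon=\lambda+g$ and $I(t)=1+\int_0^t(1+\|p(s)\|_*)\,ds$. Then, for all $t\ge0$ and $f\in\mathcal S$,*

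$$Y(t)\le C\lambda^2\varepsilon^2I(t)^2,\tag{8}$$

$$|\langle f,P(t)-\lambda p(t)\rangle|\le C\lambda\varepsilon^2I(t)\int_0^t\|e^{ish}f\|_*\,ds.\tag{9}$$

If $\mu$ and $f$ are finite combinations of bound states, both time factors are $O((1+t)^2)$. In general they are $O((1+t)^8)$. There is no upper restriction on $L$. The rest of this section is the proof.

### Equations of motion

For a translation-covariant field $\mathcal V(x)$, define

$$\mathcal C_{\mathcal V}(f)=\frac1V\iint\bar f(x-y)\,\big\langle(\mathcal V(x)-\mathcal V(y))\,d(y)c(x)\big\rangle .$$

Commuting $B(f)$ with $H$ and using (1) gives, with $\mathcal U=v_L*\rho+\Phi$,

$$i\partial_t\langle f,P\rangle=\langle h_Lf,P\rangle+\lambda F\langle f,\mu\rangle+\mathcal N(f),$$

$$\mathcal N(f)=\mathcal C_{\mathcal U}(f)-\frac{\lambda F}V\sum_k\overline{\hat f}\,\hat\mu\,\big(n_e(k)+n_h(-k)\big).\tag{10}$$

Only the pump changes the density and the energy density $e=\langle H_0\rangle/V$:

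$$\dot n=2\lambda\,\mathrm{Im}\langle P,F\mu\rangle,\qquad e=-2\lambda\,\mathrm{Re}\langle F\mu,P\rangle+2\lambda\int_0^t\mathrm{Re}\langle\dot F\mu,P\rangle\,ds.\tag{11}$$

Since $\|P\|\le\sqrt n$, it follows that $n+|e|\le C\lambda^2$ at all times. When (7), (10) and (11) are inserted in the derivative of (4), the linear terms cancel:

$$\dot Y=-2\lambda\,\mathrm{Im}\,\mathcal N(p)+O(\lambda\sqrt Y/L).\tag{12}$$

The last term is the cutoff error in (7), paired with $P-\lambda p$.

### The electric field

We use the Fefferman–de la Llave formula [5],

$$\frac1{|x-y|}=\int_0^\infty\frac{ds}{\pi s^5}\,\mathrm{vol}\{z:|z-x|<s,\ |z-y|<s\}.$$

For $1\le R<L/4$, let $v_{<R}$ and $v_{>R}$ be the parts with $s<R$ and $s>R$. The first is square integrable and supported in $|r|\le2R$. The second satisfies

$$\hat v_{>R}(q)=\frac{16\pi}{q^2}\int_{R|q|}^\infty\frac{(\sin a-a\cos a)^2}{a^5}\,da\le C\min(q^{-2},R^{-2}q^{-4}).\tag{13}$$

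With $\rho_q=\int e^{-iq\cdot x}\rho(x)\,dx$, its contribution to $e$ is the field energy

$$\mathcal E_R=\frac1{2V^2}\sum_{q\ne0}\hat v_{>R}(q)\|\rho_q\Psi\|^2,$$

less a self-energy of at most $Cn/R$. Removing the zero mode of $v_{<R}$ adds a nonnegative energy, because $N_e=N_h$.

In the interaction $v_{<R}$, a ball with $j$ electrons and $l$ holes contributes

$$\tfrac12[(j-l)^2-j-l]\ge-\min(j,l)\ge-j\,1_{l\ge1}.$$

For $0\le a\le R$, define the following function of the hole positions, and its mean:

$$W_{a,R}(x)=\int_a^R\frac{ds}{\pi s^5}\,\mathrm{vol}\{z:|z-x|<s,\ \text{some hole is within }s\text{ of }z\},$$

$$\overline W_{a,R}=\langle c(x)\Psi,W_{a,R}(x)c(x)\Psi\rangle .$$

The short-range energy density is then at least $-\overline W_{0,R}$.

The integral in (13) shows that $M^2\le C\hat v_{>1}$. Thus $\|(m_L*\rho)(z)\Psi\|^2\le C\mathcal E_1$. Completing the square in $b$, with $\mathcal T=\langle K\rangle/V$ and $n_{ph}=\langle N_{ph}\rangle/V$, gives

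$$e\ge\mathcal T+\mathcal E_R+\tfrac12\Omega n_{ph}-\overline W_{0,R}-Cn/R-Cg^2\mathcal E_1.\tag{14}$$

If $\delta(x)$ is the distance to the nearest hole, then $W_{0,a}\le\frac{8}{3\delta}1_{\delta<2a}$. Hence $\int W_{0,a}^{5/2}dx\le CN_ha^{1/2}$.

The Lieb–Thirring inequality [6] says that the density $\varrho$ of a fermion state on $\mathbb R^3$ satisfies $\int\varrho^{5/3}\le C\langle\sum_i-\Delta_i\rangle$. A partition of unity gives it on the torus, with the particle number added on the right. Apply it to the electrons at fixed hole and phonon coordinates. Hölder's inequality yields

$$\overline W_{0,a}\le Ca^{1/5}n^{2/5}(\mathcal T+n)^{3/5}.\tag{15}$$

Taking $a=R=1$ and $g_0$ small, we obtain, at all times,

$$\mathcal T+\mathcal E_1+n_{ph}\le C\lambda^2.\tag{16}$$

### The short-range force

Let

$$\mathsf b_z=\iint\bar f(x-y)\,[v_{<R}(z-x)-v_{<R}(z-y)]\,d(y)c(x).$$

By translation invariance,

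$$\mathcal C_{v_{<R}*\rho}(f)=\langle c(z)\Psi,\mathsf b_zc(z)\Psi\rangle-\langle d(z)\Psi,\mathsf b_zd(z)\Psi\rangle.\tag{17}$$

The singular value decomposition shows that the norm of a pair annihilator is at most the trace norm of its kernel. Let $\chi$ be a smooth cutoff equal to 1 on the support of $v_{<R}(z-\cdot)$. The first kernel in $\mathsf b_z$ is the product of two Hilbert–Schmidt operators, namely $v_{<R}(z-\cdot)(1-\Delta)^{-1}$ and the operator with kernel $(1-\Delta_x)[\chi(x)\bar f(x-y)]$. The second kernel is treated in the same way. Therefore $\|\mathsf b_z\|\le C_R\|f\|_{H^2}$.

Also $\|\mathsf b_z\Psi\|\le2\|v_{<R}\|_1\|f\|\sqrt n$. The commutator $[\mathsf b_z,d^\dagger(p_z)]$ is an annihilator $c(\gamma)$ with $\|\gamma\|_1\le2\|v_{<R}\|_1\|f\|_1\|p\|_\infty$. Insert $c(z)=A(z)+\lambda d^\dagger(p_z)$, and do the same for holes. This gives

$$\|\mathsf b_zc(z)\Psi\|+\|\mathsf b_zd(z)\Psi\|\le C_R\|f\|_*(\sqrt Y+\lambda^2).\tag{18}$$

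### The long-range force

Let $\gamma$ be supported in a unit cube, let $Q'$ be the concentric cube of side 3, and let $\Xi(y)$ take values in Fock space. Then

$$\Big\|\int\gamma(y)\,d^\dagger(y)\,\Xi(y)\,dy\Big\|\le C\|\gamma\|\,\|\Xi\|_{H^2(Q')},\tag{19}$$

and the same holds for $c^\dagger$. To see this, cut $\Xi$ off smoothly in $Q'$ and expand it in a Fourier series. Each term has norm at most $\|\gamma\|\|\Xi_k\|$, and $\sum_k\|\Xi_k\|\le C\|\Xi\|_{H^2(Q')}$.

Put $\mathcal G(\mathcal V)=\|\nabla\mathcal V^\dagger(x)\Psi\|+\|\nabla^2\mathcal V^\dagger(x)\Psi\|$, where $\nabla^2$ denotes all second derivatives. We claim that

$$|\mathcal C_{\mathcal V}(f)|\le C\|f\|_*\,\mathcal G(\mathcal V)\,(\sqrt Y+\lambda^2).\tag{20}$$

Set $\Xi(y)=(\mathcal V^\dagger(x)-\mathcal V^\dagger(y))\Psi$, so that $\|\Xi(y)\|\le|x-y|\mathcal G$, and insert the three terms of (3).

- The first gives zero, since $\langle\mathcal V(x)\rangle$ is constant.
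- In the second, move $d(y)$ to the left and apply (19) on unit cubes $Q_j$, $j\in\mathbb Z^3$. The result is at most $C\mathcal G\sqrt Y\sum_j\langle j\rangle\|f1_{Q_j}\|\le C\mathcal G\sqrt Y\|\langle r\rangle^3f\|$.
- The third is at most $\lambda\|p\|\sqrt n\,\mathcal G\,\||r|f\|_1$.

This proves (20).

By Parseval's identity and (13), $\mathcal G(v_{>R}*\rho)\le C\sqrt{\mathcal E_R}$, with $C$ independent of $R$. Momentum conservation gives

$$\|b(\eta)\Psi\|^2\le\|\hat\eta\|_\infty^2n_{ph},\qquad\|b^\dagger(\eta)\Psi\|^2=\|\eta\|^2+\|b(\eta)\Psi\|^2,\tag{21}$$

so that $\mathcal G(\Phi)\le Cg$.

Now take $R=1$. The last term of (10) is at most $C\lambda^3\|f\|_1$. With (16)–(20) we find

$$|\mathcal N(f)|\le C\varepsilon\|f\|_*(\sqrt Y+\lambda^2).\tag{22}$$

By (12), $Z=(Y+\lambda^4)^{1/2}$ satisfies $\dot Z\le C\lambda\varepsilon(1+\|p\|_*)$ and $Z(0)=\lambda^2$. This proves (8).

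For (9), put $f_s=e^{i(t-s)h}f$. The derivative of $\langle f_s,P(s)-\lambda p(s)\rangle$ is $-i\mathcal N(f_s)$, up to cutoff errors of at most $C\|f_s\|_*(\sqrt Y+\lambda)/L$. Integrating with (8) and (22) completes the proof. ∎

## II. Comparison with the Semiconductor Bloch Equations

Write $\int_k=\int d^3k/(2\pi)^3$ and $\Sigma[\nu](k)=\int_{k'}4\pi\nu(k')/|k-k'|^2$. The Hartree–Fock semiconductor Bloch equations (SBE) [7] for the polarization and the occupation $\nu$ are

$$i\partial_t\hat P=\Big(\frac{k^2}{2m_r}+E_g-2\Sigma[\nu]\Big)\hat P+(1-2\nu)(\lambda F\hat\mu-\widehat{vP}),$$

$$\partial_t\nu=2\,\mathrm{Im}\big[\overline{\hat P}\,(\lambda F\hat\mu-\widehat{vP})\big].\tag{23}$$

The exact dynamics involves two further amplitudes. Let $\mathcal H_2$ and $\mathcal H_1$ be the spaces of translation-invariant functions of $(x_1,y_1,x_2,y_2)$ and of $(x,y,z)$, square integrable over all positions but one. Let $h_2$ be the Coulomb Hamiltonian of two electrons and two holes, including $2E_g$. Let

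$$h_1=-\Delta_x/2m_e-\Delta_y/2m_h+E_g-v(x-y)+\Omega.$$

Both are self-adjoint on $H^2$ in the relative coordinates. Put

$$X=v(x_1-x_2)+v(y_1-y_2)-v(x_1-y_2)-v(x_2-y_1),\qquad G=m(x-z)-m(y-z).$$

Write $f\otimes p=f(x_1-y_1)p(x_2-y_2)$, and let $S$ exchange $y_1$ and $y_2$. Plancherel's theorem in the distance between the two pairs gives

$$\|Xf\otimes p\|^2\le C\|p\|^2\int dr\,|f(r)|^2\int d^3q\,\frac{|1-e^{iq\cdot r}|^2}{q^4}\le C\|f\|_*^2\|p\|^2.$$

If $X_{<R}$ is built from $v_{<R}$, dominated convergence in the same integral shows that $X_{<R}f\otimes p\to Xf\otimes p$ in $\mathcal H_2$.

For $\kappa\ge0$, let $w$ and $u$ be the Duhamel solutions of

$$i\partial_tw=h_2w+(1-S)(Xp\otimes p),\qquad i\partial_tu=h_1u+\kappa Gp,\qquad w(0)=u(0)=0.\tag{24}$$

Define

$$\mathcal N_3(f)=2\int_k\overline{\hat f}\,\Big[|\hat p|^2(\widehat{vp}-F\hat\mu)-\Sigma[|\hat p|^2]\,\hat p\Big]+\langle Xf\otimes p,w\rangle+\kappa\langle Gf,u\rangle.\tag{25}$$

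Expanding (23) to third order in $\lambda$ produces only the momentum integral in (25). The other terms are those of the formal dynamics-controlled truncation [8,9].

**Theorem 2.** *Fix $\kappa\ge0$, $t\ge0$ and $f\in\mathcal S$, and let $g=\kappa\lambda$. As $\lambda\to0$, uniformly in $L\ge\lambda^{-3}$,*

$$\lambda^{-3}\langle f,P(t)-\lambda p(t)\rangle\to-i\int_0^t\mathcal N_3(e^{i(t-s)h}f)\,ds,\tag{26}$$

$$\lambda^{-4}Y(t)\to\int_k|\hat p(k,t)|^4+\tfrac12\|w(t)\|^2+\|u(t)\|^2.\tag{27}$$

*In (26), $\mathcal N_3$ is evaluated at time $s$. If $p$ is not identically zero on $[0,t_0]$, the third-order polarization of the SBE differs from (26) for some $f$ and some $t\le t_0$.*

In the proof, constants may depend on $t$ and $\kappa$. Theorem 1 gives $Y=O(\lambda^4)$. Moreover $\dot n_{ph}\le Cg\sqrt{\mathcal E_1n_{ph}}$, so that $n_{ph}=O(\lambda^4)$.

### No field energy at very long wavelengths

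We first show that

$$\limsup_{\lambda\to0}\lambda^{-2}\mathcal E_R\le C/R.\tag{28}$$

Replace $P$ by $\lambda p$ in (11) and use the corresponding energy identity for (7). This gives $e=\lambda^2\langle p,hp\rangle+O(\lambda^3)$.

Let $h_0=h+v\ge0$. Since $n_{e,h}\ge|\hat P|^2$ and $p\in H^2$,

$$\mathcal T\ge\langle P,h_0P\rangle\ge2\lambda\,\mathrm{Re}\langle h_0p,P\rangle-\lambda^2\langle p,h_0p\rangle=\lambda^2\langle p,h_0p\rangle+O(\lambda^3).$$

Let $\Pi_x$ project on the states with no hole within $2R$ of $x$. Then $\|(1-\Pi_x)\Psi\|^2\le CR^3n$, and so

$$c(x)\Psi=\lambda d^\dagger(p_x)\Pi_x\Psi+O_R(\lambda^2).$$

For $a>0$ the function $W_{a,R}(x)$ is bounded by $4/(3a)$. In the vector $d^\dagger(p_x)\Pi_x\Psi$ it sees only the added hole, at $y$, and is then at most $v(x-y)$. Hence

$$\overline W_{a,R}\le\lambda^2\langle p,vp\rangle+O_{a,R}(\lambda^3).$$

Combining these estimates with (14) and (15) gives

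$$\mathcal E_R\le C\lambda^2(a^{1/5}+R^{-1})+O_{a,R}(\lambda^3).$$

Letting $\lambda\to0$ and then $a\to0$ proves (28).

### Bounds on the correlations

Define

$$Q=\langle d(y_2)c(x_2)d(y_1)c(x_1)\rangle,\qquad w_\lambda=\lambda^{-2}Q-(1-S)\,p\otimes p,\qquad u_\lambda=\lambda^{-2}\langle b(z)d(y)c(x)\rangle .$$

Let $\Gamma$, in $\mathcal H_2$ or $\mathcal H_1$, vanish whenever two of its arguments are more than $\ell$ apart. We claim that

$$|\langle\Gamma,w_\lambda\rangle|,\ |\langle\Gamma,u_\lambda\rangle|\le(C+C_\ell\lambda)\|\Gamma\|,\tag{29}$$

with $C$ independent of $\ell$.

Write $\langle\Gamma,Q\rangle=\langle\mathsf R\,c(x_1)\rangle$, where $\mathsf R$ is cubic in annihilators. Let $N_\ell$ count the carriers within $\ell$ of $x_1$. Following Bell [10], put $\{\mathsf R,\mathsf R^\dagger\}$ in normal order. The terms with six operators cancel. What remains is a constant and integrals of products $\mathsf a^\dagger\mathsf a'$, where $\mathsf a,\mathsf a'$ annihilate one or two particles and their kernels are sections of $\Gamma$.

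Each such operator satisfies $\|\mathsf a\psi\|\le\|\text{kernel}\|\,\|N_\ell^{1/2}\psi\|$. Therefore $\{\mathsf R,\mathsf R^\dagger\}\le C\|\Gamma\|^2(1+N_\ell)$. Since $\mathsf R$ vanishes on $N_\ell=0$,

$$\|\mathsf R^\dagger\Psi\|\le(C+C_\ell\lambda)\|\Gamma\|,\qquad\|\mathsf R\Psi\|\le C_\ell\lambda\|\Gamma\|.$$

Now use

$$\mathsf R\,c(x_1)=\mathsf RA(x_1)-\lambda d^\dagger(p_{x_1})\mathsf R+\lambda\{\mathsf R,d^\dagger(p_{x_1})\}.$$

The first expectation is at most $\|\mathsf R^\dagger\Psi\|\sqrt Y$, and the second is at most $C_\ell\lambda^3\|\Gamma\|$. The third equals $\lambda\langle\Gamma,(1-S)p\otimes P\rangle$. Replacing $P$ by $\lambda p$ there costs $C_\ell\lambda^3\|\Gamma\|$. This proves (29) for $w_\lambda$.

For $u_\lambda$, write $\lambda^2\langle\Gamma,u_\lambda\rangle=\langle\mathsf a^\dagger\Psi,b(z)\Psi\rangle$ with a pair annihilator $\mathsf a$. Then use $\|\mathsf a^\dagger\Psi\|^2\le\|\Gamma\|^2+\|\mathsf a\Psi\|^2$ and $\|b(z)\Psi\|^2=n_{ph}$.

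### Equation for the two-pair amplitude

By (2) and (5), for $\gamma\in L^1\cap L^2$,

$$\|c(\gamma)c(z)\Psi\|,\ \|d(\gamma)d(z)\Psi\|\le\|\gamma\|\sqrt Y+C\lambda^2\|\gamma\|_1=O(\lambda^2).\tag{30}$$

Take $\mathcal O=d(\gamma_4)c(\gamma_3)d(\gamma_2)c(\gamma_1)$ with $\gamma_i\in C_c^\infty$. Let $\Gamma$ be the integral of $\gamma_1(x_1)\gamma_2(y_1)\gamma_3(x_2)\gamma_4(y_2)$ over simultaneous translations, so that $\langle\mathcal O\rangle=\langle\Gamma,Q\rangle$. Such functions $\Gamma$ span a core for $h_2$. The expectation of $[\mathcal O,H]$ has three parts.

*Internal terms.* The kinetic energy and the interactions among the four particles give $\langle h_2\Gamma,Q\rangle+O(\lambda^2/L)$.

*Pump terms.* The contractions give $\lambda F\langle\Gamma,(1-S)(\mu\otimes P+P\otimes\mu)\rangle$. Every other normal-ordered term has a factor $\lambda$ and three annihilators. Two of these are of the same species, so the term is $O(\lambda^3)$ by (30).

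*Potential of the other carriers and the phonons.* This inserts $\mathcal U(x_1)-\mathcal U(y_1)+\mathcal U(x_2)-\mathcal U(y_2)$ to the left of the annihilators. The part $v_{<1}*\rho$ gives integrals, over a bounded set of $z$, of $\langle c(z)\Psi,\mathcal O_zc(z)\Psi\rangle$ and its hole analogue. In $\mathcal O_z$, one $\gamma_i$ is multiplied by $v_{<1}(z-\cdot)$. These terms are $O(\lambda^3)$ by (30).

For the remaining field $\mathcal V=v_{>1}*\rho+\Phi$, neutrality allows us to subtract $\mathcal V(0)$ in each of the four terms. Move the corresponding annihilator to the left and use (19), with $\mathcal G(\mathcal V)=O(\lambda)$. The other three annihilators give $O(\lambda^2)$ by (30).

Subtract the equation for $(1-S)p\otimes p$ that follows from (7). The result is

$$i\partial_t\langle\Gamma,w_\lambda\rangle=\langle h_2\Gamma,w_\lambda\rangle+\langle\Gamma,(1-S)(Xp\otimes p)\rangle+O(\lambda).\tag{31}$$

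### Equation for the phonon amplitude

Take $\eta\in C_c^\infty$ with $\|\eta\|=1$, and put $\beta=b(\eta)$. Let $\Gamma$ now be the integral of $\gamma_1(x)\gamma_2(y)\eta(z)$ over translations. These functions span a core for $h_1$.

We replace $\beta$ by the bounded operator $\tilde\beta=|0\rangle\langle1|$ on the same mode. If $\Pi$ projects on nonzero occupation of that mode, then $\beta-\tilde\beta=\Pi\beta$. The vectors $\Pi\Psi$, $\beta\Psi$ and $\tilde\beta\Psi$ are all $O(\lambda^2)$. For a pair annihilator $\mathsf a$ with compactly supported $L^2$ kernel,

$$|\langle(\beta-\tilde\beta)\mathsf a\rangle|\le C\|(1+N_\ell)^{1/2}\Pi\Psi\|\,\|\beta\Psi\|=O(\lambda^3).$$

With $\mathsf a=d(\gamma_2)c(\gamma_1)$, write $[\tilde\beta\mathsf a,H]=[\tilde\beta,H]\mathsf a+\tilde\beta[\mathsf a,H]$. For $\alpha=m_L*\bar\eta$,

$$[\tilde\beta,\Phi(x)]=g\,\alpha(x)\big(|0\rangle\langle0|-|1\rangle\langle1|\big)+\sqrt2\,g\,\bar\alpha(x)\,|0\rangle\langle2|.\tag{32}$$

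The first part therefore contributes $\Omega\langle\tilde\beta\mathsf a\rangle$, with an error of at most $Cg\sqrt{\mathcal E_1}\,\|\mathsf a\Psi\|=O(\lambda^3)$.

In the second part, the internal terms supply $h_1-\Omega$. The pump term is at most $C\lambda\|\tilde\beta\Psi\|$. The $v_{<1}$ term is $O(\lambda^3)$ by (30), since $\tilde\beta$ is bounded.

In the $\mathcal V$ term, commute $\tilde\beta$ to the right. The reordered expression is at most $C\mathcal G(\mathcal V)\|\tilde\beta\Psi\|=O(\lambda^3)$ by (19). On $\Psi$, the commutator (32) acts as $g\alpha(x)$ up to $O(g\lambda^2)$. Finally, $\alpha\to m*\bar\eta$ with its derivatives, locally uniformly, by convergence of Riemann sums. Hence

$$i\partial_t\big(\langle\Gamma,u_\lambda\rangle+O(\lambda)\big)=\langle h_1\Gamma,u_\lambda\rangle+\kappa\langle\Gamma,Gp\rangle+o(1).\tag{33}$$

Consider any sequence $\lambda\to0$ with $L\ge\lambda^{-3}$. By (29), (31), (33) and the Arzelà–Ascoli theorem, a subsequence of $(w_\lambda,u_\lambda)$ converges weakly in $L^2_{\rm loc}$ at every time.

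Because $C$ in (29) does not depend on $\ell$, the limits are bounded in $\mathcal H_2$ and $\mathcal H_1$. They solve (24) weakly on a core, and hence on the full domain. Testing with the backward evolution gives Duhamel's formula. The limits are therefore $w$ and $u$, and the whole family converges.

### The nonlinear term

We now show that $\lambda^{-3}\mathcal N(f)\to\mathcal N_3(f)$ whenever $\|f\|_*<\infty$. By (22) and the continuity of $\mathcal N_3$ in this norm, it suffices to take $f\in C_c^\infty$.

*Pauli blocking.* By (5), $V^{-1}\sum_k|n_{e,h}-\lambda^2|\hat p|^2|=O(\lambda^3)$. The last term of (10), divided by $\lambda^3$, thus tends to $-2F\int_k\overline{\hat f}\hat\mu|\hat p|^2$.

*Coulomb interaction.* By (20) and (28), the part $v_{>R}$ contributes at most $CR^{-1/2}$ in the limit.

For $v_{<R}$ use (17). Replace the left vector $c(z)\Psi$ by $\lambda d^\dagger(p'_z)\Psi$, where $p'=p1_{|r|<\ell}$, and make the corresponding replacement for holes. By (18), the error is at most $C_R(\lambda^4+\lambda^3\|p-p'\|)$. The two resulting terms add up to

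$$\lambda\langle X_{<R}f\otimes p',Q\rangle=\lambda^3\big\langle X_{<R}f\otimes p',\,(1-S)p\otimes p+w_\lambda\big\rangle .$$

The direct term $p\otimes p$ gives zero, because $X_{<R}$ integrates to zero over the displacement of one pair. Let $\lambda\to0$, then $\ell\to\infty$, then $R\to\infty$. The last term becomes $\langle Xf\otimes p,w\rangle$.

The exchange integral converges absolutely. In it, the two repulsive terms of $X$ give $-2\int_k\overline{\hat f}\,\Sigma[|\hat p|^2]\hat p$. The two attractive terms give $2\int_k\overline{\hat f}|\hat p|^2\widehat{vp}$.

*Phonons.* By (21), the creation part of $\Phi$ has $\mathcal G=O(\lambda^3)$, so it is negligible by (20). In the annihilation part, replace $m_L$ by a real $m'\in C_c^\infty$. By (20) and (21), this costs at most $C\lambda^3(\|m-m'\|_{H^2}+o(1))$. What remains is $\kappa\lambda^3\langle G'f,u_\lambda\rangle$, with $G'$ built from $m'$. Letting $\lambda\to0$ and then $m'\to m$ in $H^2$ gives $\kappa\langle Gf,u\rangle$.

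This proves the convergence of $\lambda^{-3}\mathcal N$. Equation (26) follows from the proof of (9) by dominated convergence.

Equations (7) and (24), together with $Sw=-w$, give

$$\partial_t\int_k|\hat p|^4=4\int_k|\hat p|^2\,\mathrm{Im}\big[\overline{\hat p}\,(F\hat\mu-\widehat{vp})\big],$$

$$\partial_t\big(\tfrac12\|w\|^2+\|u\|^2\big)=-2\,\mathrm{Im}\big[\langle Xp\otimes p,w\rangle+\kappa\langle Gp,u\rangle\big].\tag{34}$$

The sum of the right sides is $-2\,\mathrm{Im}\,\mathcal N_3(p)$. Thus (12) yields (27).

Suppose finally that the SBE reproduced (26) for all $f\in\mathcal S$ and $t\le t_0$. Replace $f$ by $e^{-ith}f$ and differentiate in $t$. The last two terms of (25) must then sum to zero for every $f\in\mathcal S$. Taking $f=p$ in (34) gives $w=0$, and hence $(1-S)(Xp\otimes p)=0$.

Let $y_2\to x_1$, with $x_1,y_1,x_2$ distinct. Then $X$ diverges while $SX$ stays finite. Since $p$ is continuous, $p(x_1-y_1)p(x_2-x_1)=0$. This forces $p=0$ on $[0,t_0]$. ∎

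## III. Optical Conductivity

Let $z=\omega+i\Gamma_0$ with $0<\Gamma_0\le1$, and write $\tilde F(z)=\int_0^\infty e^{izt}F(t)\,dt$. The vector potential is proportional to $\lambda F$ and the interband current to $\langle\mu,P\rangle$. Up to a constant, the conductivity measured with spectral resolution $\Gamma_0$ is

$$\sigma(z)=\frac{i\,\langle\mu,\tilde P(z)\rangle}{z\,\lambda\tilde F(z)},\qquad\tilde F(z)\neq0.$$

Since (9) holds at all times, it can be integrated against $e^{izt}$. Using $\tilde p=\tilde F\,(z-h)^{-1}\mu$, we obtain

$$\Big|\sigma(z)-\frac iz\langle\mu,(z-h)^{-1}\mu\rangle\Big|\le\frac{C(\lambda+g)^2}{|z\tilde F(z)|\,\Gamma_0^{\,j}}.\tag{35}$$

Here $j=9$ in general, and $j=3$ when $\mu$ is a finite combination of bound states.

The resolvent term is Elliott's absorption formula [11]. It therefore holds for the infinite Coulomb system at small nonzero density, with a controlled error. In the bound-state case, the exciton peak has height of order $1/\Gamma_0$, and its relative error is $O((\lambda+g)^2/\Gamma_0^2)$. For $g=0$, any shift or broadening caused by the other carriers is thus invisible at resolutions much larger than $\lambda\sim\sqrt n$.

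The function $F$ may be a sum of delayed pulses, so Theorem 2 also covers third-order pump-probe signals in the time domain.

## IV. Results and Discussion

Theorem 1 turns the bosonic description into a controlled approximation, at any mass ratio and with no screening or short-distance cutoff of the Coulomb force. For bound excitons and $g=O(\lambda)$, it is accurate for $t\ll n^{-1/2}$. This is longer than the time $n^{-1/3}$ in which a carrier with the Bohr velocity reaches a neighbouring exciton.

Theorem 2 shows that, for $g=\kappa\lambda$, the order $\lambda^4$ in (8) is exact. The three terms of (27) measure Pauli blocking, pair-pair scattering and phonon emission.

The sea-boson equations of [1] agree with (7) at first order, but they contain no amplitude $w$. They also differ from the exact result at third order even without interactions. For a resonant mode driven with pulse area $\vartheta$, their factor $\Lambda_1=1-\bar n$ enters both the source and the polarization. They give

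$$|\hat P|=(1-\vartheta^2)(\vartheta-\vartheta^3/3)+\dots=\vartheta-\tfrac43\vartheta^3+\dots,$$

whereas the exact value is $\sin\vartheta\cos\vartheta=\vartheta-\frac23\vartheta^3+\dots$

The form of (24)–(26) is not new. It is due to Axt, Stahl and Victor, and to Lindberg, Hu, Binder and Koch [8]; see also Östreich, Schönhammer and Sham [9], and the composite-boson treatment in [3]. Those derivations count powers of the field and do not bound the remainder as $V\to\infty$. Our contributions are the all-time bounds (8), (9) and (35), the proof that the third-order expansion survives the thermodynamic limit, and the limit (27).

Counting the particles outside a reference state is a standard device in mean-field dynamics [12]. It was combined with the Fefferman–de la Llave formula in [13]. The estimates (14)–(16) follow the usual route to stability of matter [6].

The closest rigorous results known to us concern other regimes:

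- Reference [14] bosonizes fermion dynamics on a fixed torus, with mean-field coupling and a potential of compact Fourier support.
- Reference [15] obtains volume-independent Hartree estimates at high density for regular potentials.
- Reference [16] proves response formulas for slowly driven, gapped lattice systems with short-range forces.

Here Lieb–Robinson bounds are replaced by the neutrality estimate (20) and the field-energy bounds (16) and (28).

The results have limits. They require a weak pump, and so do not reach the occupations of order one that [1] also aimed to describe. The phonon coupling must be small and have a momentum cutoff, and the dipole form factor must lie in $\mathcal S$. Theorem 2 gives no rate of convergence. We do not claim that the powers of $t$ in Theorem 1 are optimal.
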